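\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\ee}{\operatorname{e}}
\newcommand{\Kl}{\operatorname{Kl}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\mc}[1]{\mathcal{#1}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{subsection}

\begin{document}

\title{\textsc{Rademacher sums, integrality and the modular bootstrap}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The torus partition function of a compact unitary conformal field theory is a modular invariant combination of Virasoro characters, with non-negative integer multiplicities and a unique vacuum. Using non-holomorphic Rademacher sums we construct such a combination for every real central charge $c>1$, with all non-vacuum weights at least $(c-1)/24$. It follows that the optimal bound on the twist gap in the modular bootstrap is exactly $(c-1)/12$, for every $c>1$. This was known only for large $c$.

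We then solve the gap problem of the modular bootstrap asymptotically as $c$ decreases to $1$. The largest possible dimension of the lightest non-vacuum primary is $(1+o(1))(c-1)/12$. The upper bound is an effect of integrality: with real multiplicities the gap can be made larger than $1/2$. As a consequence, compact unitary conformal field theories whose gaps are bounded away from zero cannot have central charges that accumulate at $1$ from above.
\end{abstract}

\tableofcontents

%------------------------------------------------------------------%
\section{Introduction}\label{sec:intro}
%------------------------------------------------------------------%

\subsection{The modular bootstrap}

Let $c>1$, set $\xi=(c-1)/24$, and write $q=e^{2\pi i\tau}$ for $\tau=x+iy$ in the upper half plane. The irreducible unitary Virasoro module of central charge $c$ and weight $h$ has character $\kappa_h/\eta$, where $\eta$ is the Dedekind function and
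\begin{gather}
 \kappa_0(\tau)=q^{-\xi}(1-q),\qquad \kappa_h(\tau)=q^{h-\xi}\quad(h>0).
\end{gather}
The torus partition function of a compact unitary conformal field theory, multiplied by the invariant function $\sqrt y\,|\eta|^2$, therefore has the form
\begin{gather}\label{eqn:Z}
 Z(\tau)=\sqrt y\sum_{(h,\bar h)}\kappa_h(\tau)\overline{\kappa_{\bar h}(\tau)}.
\end{gather}
The sum is over the primaries of the theory, repeated according to multiplicity. The vacuum $(0,0)$ occurs once, the spins $h-\bar h$ are integers, and $Z$ is invariant under ${\rm PSL}_2(\ZZ)$. We call any list of pairs with these properties an {\em integral spectrum} (cf. \S\ref{sec:spectra}). Its {\em gap} is the least value of $h+\bar h$ at a non-vacuum primary, and its {\em twist gap} is the infimum of $2\min(h,\bar h)$ over such primaries.

The modular bootstrap studies what follows from these properties alone. Its first questions are the following.
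\begin{quote}
For which $c$ does an integral spectrum exist, and how large can its gap and its twist gap be?
\end{quote}
Upper bounds for the gap go back to Hellerman \cite{Hel}, and were improved in \cite{FK,CLWY,HMR}. These bounds use positivity but not integrality. An argument of Hartman, recorded in \cite{CLWY}, bounds the twist gap by $(c-1)/12$. This value is the black hole threshold of three dimensional gravity, and a spectrum that attains it is what pure gravity requires.

Constructions have been harder to find. The sum over geometries of Maloney--Witten \cite{MW} and Keller--Maloney \cite{KM} has a continuous spectrum which is not positive. Benjamin--Ooguri--Shao--Wang \cite{BOSW} found that it has exponentially large negative parts at large spin, and they proposed on this basis that the twist gap is at most $(c-1)/16$. Positive continuous spectra, with some primaries of twist below the threshold, were obtained in \cite{BCM,DP}. Recently Chang--Liu--Ma \cite{CLM} constructed integral spectra with twist gap $(c-1)/12$ at large central charge. Theirs is the closest earlier result to ours.

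Much less is known at small central charge. No compact unitary theory is known with $1<c<8/7$ (cf. \cite{Pol,KPV}). A numerical search \cite{BFLT} produced approximate integral spectra in this range, together with evidence that the linear programming bound $c/6+1/3$ of \cite{CLWY} is not sharp near $c=1$. Benjamin--Langhoff--Li--Thaler \cite{BLLT} have since obtained numerical bounds on the gap just above $c=1$. These are still decreasing at the orders reached, and the authors note that their method cannot go below $(c-1)/12$. For earlier work on the r\^ole of integrality see \cite{KP,FL}.

\subsection{Rademacher sums}

Rademacher \cite{Rad} recovered the elliptic modular invariant from its polar term by summing the modular images of that term, after subtracting a constant from each to obtain convergence. Duncan--Frenkel \cite{DF}, building on work of Niebur \cite{Nie}, developed this into a general method in which a Taylor polynomial is subtracted, and proposed the resulting sums as partition functions of chiral gravity. The regularized sum keeps the prescribed polar part, and the rest of its expansion is given by Kloosterman sums.

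We apply this idea to the non-holomorphic function (\ref{eqn:Z}). Its terms are multiples of
\begin{gather}\label{eqn:f}
 f_{E,J}(\tau)=\sqrt y\,e^{-2\pi Ey}e^{2\pi iJx},\qquad E=h+\bar h-2\xi,\quad J=h-\bar h,
\end{gather}
and those with $E<|J|$ play the part of the polar terms. The sum of the modular images of $f_{E,J}$ diverges, but that of a difference $f_{E,J}-f_{E',J}$ converges absolutely. The result is the original difference together with a continuous spectrum in the region $E>|J|$ (cf. Proposition \ref{prop:coeff}).

In the holomorphic setting there is little choice in what is subtracted. Here we may subtract anything that lies in the region $E\geq|J|$, and we use this freedom to cancel the continuous spectrum. On the interval $m\leq E\leq m+1$ we subtract the continuum from a sum of unit masses, chosen so that the two agree to order $m$ in the Taylor expansion in $y$. The Rademacher sum of such a difference is very small at energies much less than $m^2$ (cf. Lemma \ref{lem:moments}). This allows us to make all the subtractions at once, by a fixed point argument.

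\subsection{Integral spectra}

We prove in Theorem \ref{thm:exist} that for every real $c>1$ there is an integral spectrum whose non-vacuum primaries all satisfy $h,\bar h\geq\xi$. We may also add any finite list of primaries with positive weights and integer spins. Writing $t_{\ZZ}(c)$ for the supremum of the twist gaps of integral spectra, we obtain (cf. Corollary \ref{cor:twist})
\begin{gather}
 t_{\ZZ}(c)=\frac{c-1}{12}\qquad\text{for all }c>1.
\end{gather}
So modular invariance, positivity and integrality exclude no central charge greater than $1$, and there is no such central charge at which they imply the bound proposed in \cite{BOSW}.

The replacement of a continuum by levels with the same moments is also the basis of the recursive construction in \cite{CLM}. To remove the need for large $c$ we add a large multiple of an average of free boson partition functions, and we use a rounding procedure whose error does not grow with the density being rounded (cf. Lemma \ref{lem:round}). That free boson partition functions may be added at any $c$ was observed in \cite{KM,BOSW}.

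\subsection{Gaps}

Write $\Delta_{\ZZ}(c)$ for the supremum of the gaps of integral spectra. Our construction gives $\Delta_{\ZZ}(c)\geq(c-1)/12$, and it places many primaries at exactly that dimension. Near $c=1$ neither feature can be improved substantially. We prove in Theorem \ref{thm:gap} that, for $c$ close to $1$, every integral spectrum has at least $(c-1)^{-1/30}$ non-vacuum primaries of dimension at most $(1+o(1))(c-1)/12$. Hence (cf. Corollary \ref{cor:gap})
\begin{gather}\label{eqn:intro:gap}
 \Delta_{\ZZ}(c)=\frac{c-1}{12}\left(1+O\left(\frac1{\log(1/(c-1))}\right)\right)\qquad\text{as }c\to1^+.
\end{gather}
By contrast, a single Rademacher sum leads to a solution with non-negative real multiplicities and gap $(c+5)/12$, for $1<c\leq7$ (cf. Proposition \ref{prop:real}). Thus integrality improves the optimal bound by an unbounded factor.

The reason for the upper bound is as follows. In suitable coordinates a spectrum is its own Fourier transform (cf. \cite{Max}). At resolution $\sqrt\xi$ this transform is close to a positive definite function, and each primary gives it a peak of height at least one. A positive definite function has no more mass in a distant window than in a window at the origin. But the vacuum forces the number of primaries in a window to grow exponentially with the distance. These facts are compatible only if the central peak is very high, which means that there are many primaries of very small dimension.

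%------------------------------------------------------------------%
\section{Conventions}
%------------------------------------------------------------------%

\subsection{Functions}

We set $\ee(z)=e^{2\pi iz}$ and $\Gamma={\rm PSL}_2(\ZZ)$, and we write $\Gamma_\infty$ for the subgroup of translations. The Kloosterman sum
\begin{gather}
 \Kl(J,J';n)=\sum_{\substack{a,d\bmod n\\ad\equiv1}}\ee\left(\frac{Jd+J'a}{n}\right)
\end{gather}
is real, and has absolute value at most $n$.

Let $\mc{C}$ be the set of pairs $(E,J)$ with $J\in\ZZ$ and $E>|J|$. For a function $u$ on $\mc{C}$, and $f_{E,J}$ as in (\ref{eqn:f}), we set
\begin{gather}
 F[u]=\sum_{J\in\ZZ}\int_{|J|}^\infty u(E,J)f_{E,J}\dd\lambda_J(E),\qquad
 {\rm d}\lambda_J(E)=\frac{E\dd E}{\sqrt{E^2-J^2}}.
\end{gather}
Note that ${\rm d}\lambda_J\geq{\rm d}E$, and that $\lambda_J([|J|,E])=\sqrt{E^2-J^2}$. In particular $F[u]$ converges absolutely if $u\ll e^{O(\sqrt E)}$. The {\em entropy} is the function
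\begin{gather}
 S=S(E,J)=2\pi\sqrt{2\xi}\left(\sqrt{E+J}+\sqrt{E-J}\right).
\end{gather}
It increases with $E$, and we have
\begin{gather}\label{eqn:Slower}
 S(E,J)\geq4\pi\sqrt{\xi E},\qquad S(|J|,J)=4\pi\sqrt{\xi|J|}.
\end{gather}

\subsection{Spectra}\label{sec:spectra}

A {\em spectrum} of central charge $c>1$ is a positive measure $\omega$ on the set of pairs $(h,\bar h)\in[0,\infty)^2$ with $h-\bar h\in\ZZ$, having the following three properties. The point $(0,0)$ has mass $1$, the function $e^{-y(h+\bar h)}$ is integrable for every $y>0$, and
\begin{gather}
 Z(\tau)=\sqrt y\int\kappa_h(\tau)\overline{\kappa_{\bar h}(\tau)}\dd\omega
\end{gather}
is $\Gamma$-invariant. We call $\omega$ {\em integral} if it is a sum of unit point masses, with repetition allowed. These points are then the {\em primaries}. The {\em dimension} of a primary is $\Delta=h+\bar h$, and a primary is {\em scalar} if $h=\bar h$. A primary with $\Delta<1$ is necessarily scalar. Conserved currents, which are the primaries with exactly one weight equal to $0$, are permitted. The gap and the twist gap are the infima of $h+\bar h$ and $2\min(h,\bar h)$ over the support of $\omega-\delta_{(0,0)}$.

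For $u,v>0$ set $\Theta(u,v)=\int\kappa_h(iu)\kappa_{\bar h}(iv)\dd\omega$. The integrand is positive, and we have
\begin{gather}\label{eqn:Theta}
 \Theta(u,v)=(uv)^{-1/2}\,\Theta(1/u,1/v).
\end{gather}
Indeed, both sides are holomorphic for $\Re u,\Re v>0$. They agree when $u=-i\tau$ and $v=\bar u$, since $Z(-1/\tau)=Z(\tau)$, and a holomorphic function that vanishes on the set $v=\bar u$ vanishes identically.

%------------------------------------------------------------------%
\section{Rademacher sums}\label{sec:radsum}
%------------------------------------------------------------------%

In this section we construct the invariant functions from which our spectra will be assembled. Here and in \S\ref{sec:integral} the central charge is fixed, and implied constants may depend on it.

\subsection{Construction}

Let $J'\in\ZZ$, and let $g$ be a bounded measurable real function on $\RR$ with compact support. We define the {\em seed} $f_{g,J'}$ and its {\em Rademacher sum} $R_{g,J'}$ by
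\begin{gather}\label{eqn:seed}
 f_{g,J'}=-\int g(E')\,\partial_{E'}f_{E',J'}\dd E'=2\pi y\int g(E')f_{E',J'}\dd E',\\
 R_{g,J'}(\tau)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}f_{g,J'}(\gamma\tau).
\end{gather}
If $g$ is the indicator function of $[E_1,E_2]$ then the seed is $f_{E_1,J'}-f_{E_2,J'}$. In general the seed is $O(y^{3/2})$ for bounded $y$. So the sum converges absolutely, by comparison with the Eisenstein series $\sum\Im(\gamma\tau)^{3/2}$, and it is $\Gamma$-invariant.

\subsection{Coefficients}

For a positive integer $n$, and real $E$ and $J$ with $E\geq|J|$, set
\begin{gather}
 C_n(E,J;E',J')=\cos\left(\frac{2\pi}n\sqrt{(E+J)(E'+J')}\right)\cos\left(\frac{2\pi}n\sqrt{(E-J)(E'-J')}\right).
\end{gather}
This is an entire function of $E'$. Since $|\cos z|$ and $|z^{-1}\sin z|$ are at most $e^{|\Im z|}$, we have
\begin{gather}\label{eqn:dC}
 |\partial_{E'}C_n|\leq\frac{4\pi^2E}{n^2}
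 \exp\left(\frac{2\pi}n\sum_\pm\sqrt{E\pm J}\,\left|\Im\sqrt{E'\pm J'}\right|\right).
\end{gather}
The next result is a convergent form of the expansion found in \cite{MW,KM,BOSW}.

\begin{prop}\label{prop:coeff}
We have $R_{g,J'}=f_{g,J'}+F[K_{g,J'}]$, where $K_{g,J'}$ is the real function on $\mc{C}$ given by
\begin{gather}\label{eqn:K}
 K_{g,J'}(E,J)=-\frac2E\sum_{n\geq1}\frac{\Kl(J,J';n)}n\int g(E')\,\partial_{E'}C_n(E,J;E',J')\dd E'.
\end{gather}
\end{prop}
\begin{proof}
The trivial coset contributes $f_{g,J'}$. Let $\gamma=\left(\begin{smallmatrix}a&b\\n&d\end{smallmatrix}\right)$ with $n>0$, and set $w=\tau+d/n$. Then $\gamma\tau=a/n-1/(n^2w)$, so that
\begin{gather}
 f_{E',J'}(\gamma\tau)=\frac{\sqrt y}{n|w|}\ee\left(\frac{J'a}n\right)
 \exp\left(-\frac{\pi i(E'+J')}{n^2w}\right)\exp\left(\frac{\pi i(E'-J')}{n^2\bar w}\right).
\end{gather}
For every $\zeta\in\CC$ we have $(-iw)^{-1/2}e^{-\pi i\zeta^2/w}=\int_\RR e^{\pi iwp^2}\cos(2\pi\zeta p)\dd p$. We apply this to the first exponential, and apply it with $-\bar w$ in place of $w$ to the second. Call the two variables of integration $p_1$ and $p_2$, and substitute $p_1^2=E+j$ and $p_2^2=E-j$. The four quadrants together give the measure $2\dd E\dd j/\sqrt{E^2-j^2}$. Differentiating in $E'$ and integrating against $-g$, we obtain
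\begin{gather}\label{eqn:image}
 f_{g,J'}(\gamma\tau)=\frac{2\sqrt y}n\ee\left(\frac{J'a}n\right)\int_\RR\ee(j\Re w)\,\Xi(j)\dd j,\\
 \Xi(j)=-\int_{|j|}^\infty e^{-2\pi Ey}\int g(E')\,\partial_{E'}C_n(E,j;E',J')\dd E'\,\frac{{\rm d}E}{\sqrt{E^2-j^2}}.
\end{gather}
The inner integral is $\ll n^{-2}Ee^{O(\sqrt E)}$, by (\ref{eqn:dC}). The substitution $E=\sqrt{j^2+r^2}$ turns the outer measure into ${\rm d}r/E$, and shows that $\Xi$ is continuous and decays exponentially. The left hand side of (\ref{eqn:image}) is $O(|w|^{-3})$ as a function of $\Re w$. So the Poisson summation formula applies to the sum over all $d$ in a residue class modulo $n$, and it replaces the integral over $j$ with a sum over $j=J\in\ZZ$. Summing over the residue classes produces $\Kl(J,J';n)$. The sum over $n$ converges absolutely by the bound just given, and this completes the proof.
\end{proof}

\subsection{Moments}

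For an integer $m\geq0$ let $I_m=[m,m+1]$, and let $\mc{P}_m$ be the space of real polynomials of degree at most $m$.

\begin{lem}\label{lem:moments}
Let $m\geq|J'|$. Suppose that $g$ is supported on $I_m$, satisfies $|g|\leq U$, and is orthogonal to $\mc{P}_m$. Then, with an absolute implied constant,
\begin{gather}
 |K_{g,J'}(E,J)|\ll U\min\left(1,2^{-m}e^{18\sqrt E}\right).
\end{gather}
\end{lem}
\begin{proof}
On $I_m$ we have $E'\pm J'\geq0$, so $|\partial_{E'}C_n|\leq4\pi^2E/n^2$ by (\ref{eqn:dC}). This gives the first bound.

On the complex disc $|E'-m|\leq2$ we have $|\Im\sqrt{E'\pm J'}|\leq\sqrt2$, because $(\Im\sqrt z)^2=(|z|-\Re z)/2$. Since $\sqrt{E+J}+\sqrt{E-J}\leq2\sqrt E$ and $4\sqrt2\pi<18$, it follows that $|\partial_{E'}C_n|\leq4\pi^2En^{-2}e^{18\sqrt E}$ on this disc. In (\ref{eqn:K}) we may subtract from $\partial_{E'}C_n$ its Taylor polynomial of degree $m$ at $E'=m$. By Cauchy's estimates the remainder on $I_m$ is at most $2^{-m}$ times the bound on the disc. This gives the second bound.
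\end{proof}

Now set
\begin{gather}
 U_m=2^{11}(m+1)^4e^{4\pi\sqrt{\xi m}}.
\end{gather}
Let $\mc{K}$ be the set of families $g=(g_{J,m})$, indexed by the integers $J$ and $m$ with $|J|\leq m$, such that $g_{J,m}\in L^2(I_m)$ is real, bounded by $U_m$ in absolute value, and orthogonal to $\mc{P}_m$. We give $\mc{K}$ the product of the weak topologies. It is then non-empty, convex, compact and metrizable. For $g\in\mc{K}$ set
\begin{gather}
 f_g=\sum_{J,m}f_{g_{J,m},J},\qquad K_g=\sum_{J,m}K_{g_{J,m},J}.
\end{gather}

\begin{prop}\label{prop:family}
There is a constant $A_1$ such that $|K_g|\leq A_1e^{S/2}$ for all $g\in\mc{K}$. The value of $K_g$ at each point of $\mc{C}$ depends continuously on $g$. The function $f_g+F[K_g]$ is $\Gamma$-invariant.
\end{prop}
\begin{proof}
For $m>60\sqrt E$ we have $2^{-m}e^{18\sqrt E}\leq2^{-m/2}$. So Lemma \ref{lem:moments} gives
\begin{gather}
 \sum_{J',m}|K_{g_{J',m},J'}(E,J)|\ll\sum_{m\leq60\sqrt E}(2m+1)U_m+\sum_{m\geq0}(2m+1)U_m2^{-m/2}\ll e^{O(E^{1/4})},
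\end{gather}
and this is $O(e^{S/2})$ by (\ref{eqn:Slower}). At a fixed point of $\mc{C}$ the sums over $n$, $J'$ and $m$ converge uniformly on $\mc{K}$, and each term is weakly continuous in $g$. The series $f_g$ converges absolutely because $U_m$ grows subexponentially. By Proposition \ref{prop:coeff} we conclude that $f_g+F[K_g]$ is the convergent sum of the invariant functions $R_{g_{J,m},J}$.
\end{proof}

\subsection{Polar parts}

Let $\mc{L}$ be a finite list of pairs $(h,\bar h)$ with $h,\bar h>0$ and $h-\bar h\in\ZZ$. It may be empty, and it may have repetitions. Set
\begin{gather}
 V=\sqrt y\,|\kappa_0|^2+\sqrt y\sum_{\mc{L}}\kappa_h\overline{\kappa_{\bar h}}.
\end{gather}
Fix $\theta\in[1/2,1)$ such that $\xi-\min(h,\bar h)\leq\theta^2\xi$ for every pair in $\mc{L}$. From now on constants may also depend on $\mc{L}$.

\begin{prop}\label{prop:vac}
There are constants $a_0,A_0>0$, and a real function $u_0\ll e^S$ on $\mc{C}$, such that $V+F[u_0]$ is $\Gamma$-invariant and
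\begin{gather}\label{eqn:u0}
 u_0(E,J)\geq a_0\frac{\min(E-|J|,1)}{E+1}e^S-A_0e^{\theta S}.
\end{gather}
\end{prop}
\begin{proof}
Write $V$ as a finite sum $\sum_l\varepsilon_lf_{E_l,J_l}$ with $\varepsilon_l=\pm1$, four of the terms coming from the vacuum. Choose $E_*$ greater than every $E_l$ and every $|J_l|$. Let $g_l$ equal $1$ on $[E_l,E_*]$, decrease linearly to $0$ on $[E_*,E_*+1]$, and vanish elsewhere. Then
\begin{gather}\label{eqn:subtract}
 f_{g_l,J_l}=f_{E_l,J_l}-\int_{E_*}^{E_*+1}f_{E',J_l}\dd E'.
\end{gather}
So $\sum\varepsilon_lR_{g_l,J_l}=V+F[u_0]$, where $u_0$ differs from $\sum\varepsilon_lK_{g_l,J_l}$ by a bounded function.

On the support of $g_l$ we have $E'\pm J_l\geq-2\xi$, so (\ref{eqn:dC}) gives $|\partial_{E'}C_n|\leq4\pi^2En^{-2}e^{S/n}$. Hence $u_0\ll e^S$, and this implies (\ref{eqn:u0}) for $E\leq1$ once $A_0$ is large. It also shows that the terms with $n\geq2$ contribute $O(e^{S/2})$.

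Suppose that $E\geq1$ and consider the terms with $n=1$. We integrate by parts as in (\ref{eqn:subtract}). The integrals of $C_1$ over $[E_*,E_*+1]$ are bounded, and at a pair in $\mc{L}$ we have $|C_1|\leq e^{\theta S}$. The four vacuum terms factor, and we find
\begin{gather}
 u_0=\frac2ED(E+J)D(E-J)+O(e^{\theta S}),\\
 D(t)=\cosh\left(2\pi\sqrt{2\xi t}\right)-\cos\left(2\pi\sqrt{(2-2\xi)t}\right).
\end{gather}
The function $D$ is positive for $t>0$. It is asymptotic to $4\pi^2t$ as $t\to0$, and to $\frac12e^{2\pi\sqrt{2\xi t}}$ as $t\to\infty$. So $D(t)\gg\min(t,1)e^{2\pi\sqrt{2\xi t}}$, and (\ref{eqn:u0}) follows.
\end{proof}

\subsection{Theta series}\label{sec:theta}

For $r>0$ and $l,w\in\ZZ$ let $f^r_{l,w}$ denote $f_{E,J}$ with $E=(l^2r^{-2}+w^2r^2)/2$ and $J=lw$. Note that $E\geq|J|$. The theta series of the free boson of radius $r$ is
\begin{gather}
 \vartheta_r(\tau)=\sum_{l,w\in\ZZ}f^r_{l,w}(\tau)=r\sum_{l,w\in\ZZ}\exp\left(-\pi r^2|w\tau+l|^2/y\right).
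\end{gather}
The second expression comes from Poisson summation in $l$, and it shows that $\vartheta_r$ is $\Gamma$-invariant.

\begin{lem}\label{lem:background}
There is a function $b$ on $\mc{C}$, with $b(E,J)\geq\frac14\min(1,E^{-2})$, such that $F[b]$ converges absolutely and $\sqrt y+F[b]$ is $\Gamma$-invariant.
\end{lem}
\begin{proof}
We average $\vartheta_r$ against the probability measure $\min(r^2,r^{-2})\dd r/r$. The average converges absolutely, since $\vartheta_r(iy)\ll r+1/r$ for fixed $y$. The term $l=w=0$ gives $\sqrt y$, and every other term gives a non-negative density on $\mc{C}$.

For the lower bound we keep only the term $(l,w)=(J,1)$, and only the branch $r^2=E+\sqrt{E^2-J^2}$. There we have $E\leq r^2\leq2E$ and ${\rm d}r/r={\rm d}\lambda_J/(2E)$. So $b\geq\min(E,1/(2E))/(2E)$, which implies the claim.
\end{proof}

%------------------------------------------------------------------%
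\section{Integral spectra}\label{sec:integral}
%------------------------------------------------------------------%

In this section we choose $g\in\mc{K}$ so that the seed $f_g$ removes the whole continuous spectrum, including the part $K_g$ that it creates, and leaves unit masses in its place. We work with counting functions, and we round them down to integers.

\subsection{Rounding}

For $m\geq0$ set $k=m+1$ and $\delta_m=1/(16k^2)$. Define a function on $I_m$ by
\begin{gather}
 \beta_m(E)=\max\left(0,\min(E-m,m+1-E)-\delta_m\right).
\end{gather}
The degree argument in the next proof is of the kind used for spherical designs in \cite{BRV}.

\begin{lem}\label{lem:round}
Let $H\geq1$, and let $\Phi$ and $\Psi$ be absolutely continuous real functions on $I_m$ with $|\Psi-\Phi|\leq H-1$. Suppose that $\Psi'\geq1$ almost everywhere, and that $\Psi'\geq2^{14}k^6H$ almost everywhere on the support of $\beta_m$. Then there is a unique $P\in\mc{P}_m$ such that, for
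\begin{gather}
 N=\lfloor\Psi+\beta_mP\rfloor,
\end{gather}
the difference $N-\Phi$ is orthogonal to $\mc{P}_m$. The function $\Psi+\beta_mP$ is strictly increasing, and $|N-\Phi|\leq2^{11}k^4H$. If a sequence of pairs $(\Phi_j,\Psi_j)$ satisfying the same hypotheses converges uniformly to $(\Phi,\Psi)$, then $N_j\to N$ almost everywhere.
\end{lem}
\begin{proof}
Write $\beta=\beta_m$ and $\delta=\delta_m$, and let $\|P\|$ be the maximum of $|P|$ on $I_m$. Markov's inequality states that $\|P'\|\leq2m^2\|P\|$ for $P\in\mc{P}_m$. So $|P|\geq\|P\|/2$ on some subinterval of $I_m$ of length $4\delta$. On the middle quarter of that subinterval we have $\beta\geq\delta/2$. Therefore
\begin{gather}
 \int\beta P^2\geq\frac{\delta^2}8\|P\|^2=\frac{\|P\|^2}{2^{11}k^4}.
\end{gather}
Let $T(P)$ be the orthogonal projection of $\lfloor\Psi+\beta P\rfloor-\Phi$ to $\mc{P}_m$. The function being projected differs from $\beta P$ by at most $H$, so
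\begin{gather}\label{eqn:coercive}
 \int T(P)P\geq\|P\|\left(\frac{\|P\|}{2^{11}k^4}-H\right).
\end{gather}
In particular every zero of $T$ satisfies $\|P\|\leq2^{11}k^4H$. At a zero we then have $|N-\Phi|\leq H+\|P\|/2\leq2^{11}k^4H$.

Consider the ball $\|P\|\leq2^{12}k^4H$. For $P$ in this ball we have $|(\beta P)'|\leq2k^2\|P\|\leq2^{13}k^6H$. So $\Psi+\beta P$ is strictly increasing, and its derivative is at least $2^{13}k^6$ on the support of $\beta$. It takes integer values at only finitely many points, so $T$ is continuous on the ball, by dominated convergence. By (\ref{eqn:coercive}) the linear homotopy from $T$ to the identity has no zeros on the boundary. So $T$ has Brouwer degree one, and therefore has a zero.

Suppose that $P$ and $\tilde P$ are distinct zeros, with corresponding functions $N$ and $\tilde N$. The product $(N-\tilde N)(P-\tilde P)$ is non-negative and has integral $0$, so $N=\tilde N$ almost everywhere. Thus $N$ and $\tilde N$ jump at the same points, and $\Psi+\beta P=\Psi+\beta\tilde P$ at each of these points. The bound on the derivative shows that more than $m$ of them lie in the set where $\beta>0$. Hence $P=\tilde P$, a contradiction.

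For the last claim note that the polynomials $P_j$ are bounded. By dominated convergence any limit point of them is a zero of $T$. So $P_j\to P$ by uniqueness, and $N_j\to N$ wherever $\Psi+\beta P$ is not an integer. This completes the proof.
\end{proof}

\subsection{Existence}

\begin{thm}\label{thm:exist}
Let $c>1$, and let $\mc{L}$ be a finite list of pairs $(h,\bar h)$ with $h,\bar h>0$ and $h-\bar h\in\ZZ$. For every sufficiently large integer $N_*$ there is an integral spectrum of central charge $c$ that consists of the vacuum, the pairs in $\mc{L}$, the pair $(\xi,\xi)$ repeated $N_*$ times, and a set of distinct pairs with $h,\bar h>\xi$.
\end{thm}
\begin{proof}
For $g\in\mc{K}$ set $u_g=u_0+N_*b+K_g$. By Propositions \ref{prop:family} and \ref{prop:vac} and Lemma \ref{lem:background}, the function
\begin{gather}\label{eqn:Zg}
 Z_g=V+N_*\sqrt y+F[u_g]+f_g
\end{gather}
is $\Gamma$-invariant. With $A=A_0+A_1$ we have, for every $g\in\mc{K}$,
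\begin{gather}\label{eqn:ug}
 u_g\geq a_0\frac{\min(E-|J|,1)}{E+1}e^S+\frac{N_*}4\min(1,E^{-2})-Ae^{\theta S}.
\end{gather}
The constants $a_0$ and $A$ do not depend on $N_*$. For $E\geq|J|$ define
\begin{gather}
 \Phi_J(E)=\int_{|J|}^Eu_g\dd\lambda_J,\qquad \Psi_J(E)=\int_{|J|}^E\max(\Phi_J'(t),1)\dd t.
\end{gather}

We first arrange that Lemma \ref{lem:round} applies to $\Phi_J$ and $\Psi_J$ on every $I_m$ with $m\geq|J|$. Set $\theta'=(1+\theta)/2$ and $H_J=e^{\theta'S(|J|,J)}$. Choose an integer $m_0$ so large that
\begin{gather}
 \frac{a_0\delta_m}{m+2}e^S-Ae^{\theta S}\geq2^{14}(m+1)^6e^{\theta'S}\qquad(m\geq m_0,\ E\in I_m,\ |J|\leq m),\label{eqn:m0a}\\
 2+A\int_{|J|}^{|J|+1}e^{\theta S}\dd\lambda_J\leq H_J\qquad(|J|\geq m_0).\label{eqn:m0b}
\end{gather}
The first condition can be met because $S\geq4\pi\sqrt{\xi m}$ on $I_m$. The second can be met because $S=S(|J|,J)+O(1)$ on $I_{|J|}$, and $\lambda_J(I_{|J|})=\sqrt{2|J|+1}$. Now let $N_*$ be so large that the right hand side of (\ref{eqn:ug}) is at least $2^{14}(m+1)^6e^{\theta'S}$ on $I_m$ whenever $|J|\leq m<m_0$.

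With these choices we have
\begin{gather}
 \Phi_J'\geq u_g\geq2^{14}(m+1)^6H_J
\end{gather}
almost everywhere on $I_m$, except possibly when $m=|J|\geq m_0$ and $E<m+\delta_m$. The function $\beta_m$ vanishes on this exceptional interval. There we have $\Psi_J'-\Phi_J'\leq1+Ae^{\theta S}\dd\lambda_J/{\rm d}E$, and elsewhere we have $\Psi_J'=\Phi_J'$. So $0\leq\Psi_J-\Phi_J\leq H_J-1$ on $[|J|,\infty)$, by (\ref{eqn:m0b}). The hypotheses of Lemma \ref{lem:round} therefore hold with $H=H_J$, for all $m\geq|J|$ and all $g\in\mc{K}$.

Let $P_{J,m}$ be the polynomials that the lemma provides. Since $\beta_m$ vanishes at the ends of $I_m$, the functions $\Psi_J+\beta_mP_{J,m}$ join to form a continuous strictly increasing function on $[|J|,\infty)$, which vanishes at $|J|$. Let $N_J$ be its integer part. Then $N_J$ is the counting function of a discrete set of distinct points in $(|J|,\infty)$.

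Define $\mc{T}(g)$ to be the family of restrictions of the functions $N_J-\Phi_J$ to the intervals $I_m$. Each restriction is orthogonal to $\mc{P}_m$, and is bounded by $2^{11}(m+1)^4H_J\leq U_m$, by (\ref{eqn:Slower}). So $\mc{T}$ maps $\mc{K}$ to itself.

We claim that $\mc{T}$ is continuous. If $g_j\to g$ in $\mc{K}$ then $K_{g_j}\to K_g$ pointwise, under the common bound of Proposition \ref{prop:family}. The corresponding functions $\Phi_J$ and $\Psi_J$ then converge uniformly on each $I_m$. By Lemma \ref{lem:round} the components of $\mc{T}(g_j)$ converge boundedly almost everywhere, and hence weakly, to those of $\mc{T}(g)$.

By the Schauder--Tychonoff theorem, a continuous self-map of a non-empty compact convex subset of a locally convex space has a fixed point. So there is $g\in\mc{K}$ with $g_{J,m}=N_J-\Phi_J$ on $I_m$ for all $J$ and $m$. By Fubini's theorem $F[u_g]=\sum_J2\pi y\int\Phi_Jf_{E,J}\dd E$. Combining this with (\ref{eqn:seed}) we obtain
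\begin{gather}\label{eqn:final}
 F[u_g]+f_g=\sum_J2\pi y\int_{|J|}^\infty N_J(E)f_{E,J}\dd E=\sum_J\int_{|J|}^\infty f_{E,J}\dd N_J(E).
\end{gather}
All the sums and integrals converge absolutely, since this is true of $F[u_g]$ and $f_g$.

The right hand side of (\ref{eqn:final}) is a sum of distinct terms $f_{E,J}$ with $E>|J|$, each with coefficient one. Such a term equals $\sqrt y\,\kappa_h\overline{\kappa_{\bar h}}$ for $h=\xi+(E+J)/2$ and $\bar h=\xi+(E-J)/2$. Also $\sqrt y=\sqrt y\,|\kappa_\xi|^2$. So the invariant function (\ref{eqn:Zg}) is the partition function of an integral spectrum of the required kind. This completes the proof.
\end{proof}

\subsection{Twists}

The upper bound in the next result is due to Hartman (cf. \cite{CLWY,BOSW}). We include the short argument.

\begin{cor}\label{cor:twist}
For every $c>1$ the largest twist gap of an integral spectrum is $(c-1)/12$. Every number in the interval $(0,(c-1)/12]$ is the gap of an integral spectrum.
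\end{cor}
\begin{proof}
Theorem \ref{thm:exist} with $\mc{L}$ empty gives an integral spectrum whose gap and twist gap both equal $2\xi$. Taking $\mc{L}$ to be a single scalar gives any smaller positive gap.

Suppose that all the non-vacuum weights of some spectrum are at least $\xi+\delta$, where $\delta>0$. Let $\Theta_+$ be $\Theta$ with the vacuum term removed. By (\ref{eqn:Theta}), for fixed $v$ we have
\begin{gather}
 \Theta_+(u,v)\sim(uv)^{-1/2}e^{2\pi\xi/u}\kappa_0(i/v)\qquad\text{as }u\to0.
\end{gather}
On the other hand $\Theta_+(u,v)\leq e^{-2\pi\delta(v-1)}\Theta_+(u,1)$ for $v\geq1$. So $v^{-1/2}\kappa_0(i/v)$ decays exponentially as $v\to\infty$. This is false, since $\kappa_0(i/v)\sim2\pi/v$.
\end{proof}

%------------------------------------------------------------------%
\section{Gaps}
%------------------------------------------------------------------%

In this section we show that the spectra of \S\ref{sec:integral} have asymptotically the largest possible gap as $c\to1^+$. In \S\S\ref{sec:count}--\ref{sec:peaks} we fix an integral spectrum and assume that $\xi$ is less than a sufficiently small absolute constant. All implied constants there are absolute.

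\subsection{Counting}\label{sec:count}

For $s>0$ set
\begin{gather}
 M(s)=\Theta(1/s,1/s)=s\,\Theta(s,s).
\end{gather}
This is a weighted count of the primaries with $\Delta\leq2\xi+O(s)$.

\begin{lem}\label{lem:doubling}
Let $0<s\leq\xi$. Then $M(2s)\leq9M(s)$, and the number of primaries with $\Delta\leq2\xi+s$ is at least $\frac12e^{-4\pi\xi/s}M(s)$.
\end{lem}
\begin{proof}
For every $h\geq0$ we have $\kappa_h(2is)\leq2e^{2\pi\xi s}\kappa_h(is)$. So $M(2s)=2s\,\Theta(2s,2s)\leq8e^{4\pi\xi s}M(s)\leq9M(s)$.

The contribution of a primary to $\Theta(1/s,1/s)$ is at most $(1+e^{-\pi/s})^2e^{-\pi(\Delta-2\xi)/s}$ times its contribution to $\Theta(1/(2s),1/(2s))$. For $\Delta>2\xi+s$ this factor is less than $1/18$. So the primaries with $\Delta\leq2\xi+s$ contribute at least $M(s)/2$. Each of them contributes at most $e^{4\pi\xi/s}$.
\end{proof}

From now on we write $M=M(\xi)$. The vacuum term shows that $M\geq1$. Since $\kappa_h(i\xi)\gg\xi e^{-2\pi\xi h}$ for all $h\geq0$, we have the crude bound
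\begin{gather}\label{eqn:crude}
 \sum e^{-2\pi\xi\Delta}\ll\xi^{-2}\Theta(\xi,\xi)=\xi^{-3}M
\end{gather}
for the sum over all primaries. Call a primary {\em polar} if $\min(h,\bar h)<\xi$. The polar primaries satisfy a much better bound.

\begin{lem}\label{lem:polar}
We have $\sum_{\rm polar}e^{-2\pi\xi\Delta}\ll\xi^{-3/5}M$.
\end{lem}
\begin{proof}
By symmetry it suffices to treat the non-vacuum polar primaries with $\bar h\leq h$. These have $h>0$ and $\bar h<\xi$. Set $v=\xi^{1/15}$. Then $\kappa_h(i\xi)\geq e^{-2\pi\xi\Delta}$ and $\kappa_{\bar h}(iv)\gg v$. By (\ref{eqn:Theta}) the sum is therefore
\begin{gather}
 \ll v^{-1}\Theta(\xi,v)=\xi^{-3/5}\,\Theta(1/\xi,1/v).
\end{gather}
An arbitrary primary contributes $O(e^{-2\pi h/\xi-2\pi\bar h/v})$ to $\Theta(1/\xi,1/v)$. For a scalar this is $O(e^{-\pi\Delta/\xi})$, so the scalars contribute $O(M(2\xi))$, which is $O(M)$ by Lemma \ref{lem:doubling}. The other primaries have $\Delta\geq1$. By (\ref{eqn:crude}) they contribute $O(e^{-2\pi/v}\xi^{-3}M)$, which is also $O(M)$.
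\end{proof}

\subsection{Summation}

For each primary we expand $\kappa_h\overline{\kappa_{\bar h}}$ as a sum of at most four monomials $\pm q^{h'-\xi}\bar q^{\bar h'-\xi}$. Here $h'=h$, or else $h=0$ and $h'=1$, and similarly for $\bar h'$. To each monomial we attach the four points
\begin{gather}
 z=(z_1,z_2)=\left(\pm\sqrt{2(h'-\xi)},\pm\sqrt{2(\bar h'-\xi)}\right)\in\CC^2,
\end{gather}
counted with multiplicity, and we let $\varepsilon_z$ be the sign of the monomial. We write $z^2=z_1^2+z_2^2$.

Let $\mc{B}$ be the list of points that come from polar primaries, and let $\mc{G}$ be the list of the others. The points of $\mc{G}$ are real and have sign $+1$. For $z\in\mc{B}$ we have
\begin{gather}\label{eqn:Bshape}
 |\Im z_1|,|\Im z_2|\leq\sqrt{2\xi},\qquad\min(|\Re z_1|,|\Re z_2|)\leq\sqrt2.
\end{gather}
Every point satisfies $|\Re z|^2\geq2\Delta-4\xi$, with equality on $\mc{G}$. So the definition of $M$ and Lemma \ref{lem:polar} give
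\begin{gather}\label{eqn:GB}
 \sum_{\mc{G}}e^{-\pi\xi|z|^2}\leq4\xi^{-1}M,\qquad\sum_{\mc{B}}e^{-\pi\xi|\Re z|^2}\ll\xi^{-3/5}M.
\end{gather}

\begin{lem}\label{lem:poisson}
For $u>0$ and $p\in\RR^2$ we have, summing over all the points,
\begin{gather}\label{eqn:poisson}
 u\sum\varepsilon_ze^{-\pi u(z-p)^2}=\sum\varepsilon_ze^{-\pi z^2/u}\ee(p\cdot z).
\end{gather}
\end{lem}
\begin{proof}
For $t_1,t_2>0$ and $p\in\CC^2$ consider
\begin{gather}
 G=\sum\varepsilon_z\left(\prod_{j=1}^2t_j^{-1/2}e^{-\pi(z_j-p_j)^2/t_j}-\prod_{j=1}^2e^{-\pi t_jz_j^2}\ee(p_jz_j)\right).
\end{gather}
The series and all its derivatives converge locally uniformly, since $\sum e^{-y\Delta}$ is finite for every $y>0$. The function $G$ is entire in $p$ and even in each $p_j$, and it satisfies the heat equations $\partial_{p_j}^2G=4\pi\partial_{t_j}G$. By (\ref{eqn:Theta}) it vanishes at $p=0$ for all $t_1$ and $t_2$. So all its Taylor coefficients at $p=0$ vanish. Now take $t_1=t_2=1/u$.
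\end{proof}

\subsection{Peaks}\label{sec:peaks}

The next result is the only place where the upper bound uses integrality. It is in the spirit of the rigidity theorems for Dirac combs (cf. \cite{Cor}), and its proof uses Wiener's majorant principle (cf. \cite[Chapter 7]{Mon}).

\begin{prop}\label{prop:peaks}
We have $M\gg\xi^{-3/80}$.
\end{prop}
\begin{proof}
Lemma \ref{lem:poisson} with $u=1/\xi$ gives an identity $n_{\mc{G}}+n_{\mc{B}}=\varphi+\psi$ of functions on $\RR^2$, where
\begin{gather}
 n_{\mc{G}}(p)=\sum_{\mc{G}}e^{-\pi|z-p|^2/\xi},\qquad n_{\mc{B}}(p)=\sum_{\mc{B}}\varepsilon_ze^{-\pi(z-p)^2/\xi},\\
 \varphi(p)=\xi\sum_{\mc{G}}e^{-\pi\xi|z|^2}\ee(p\cdot z),\qquad\psi(p)=\xi\sum_{\mc{B}}\varepsilon_ze^{-\pi\xi z^2}\ee(p\cdot z).
\end{gather}
By (\ref{eqn:Bshape}) and (\ref{eqn:GB}) we have
\begin{gather}\label{eqn:pointwise}
 |\varphi|\leq4M,\qquad|\psi(p)|\ll\xi^{2/5}Me^{2\pi\sqrt{2\xi}(|p_1|+|p_2|)},\qquad|n_{\mc{B}}(p)|\ll\sum_{\mc{B}}e^{-\pi|\Re z-p|^2/\xi}.
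\end{gather}
For $X\geq0$ set $p_X=(X,X)$, and define
\begin{gather}
 W_X(p)=e^{-4\pi\xi|p-p_X|^2},\qquad Q=e^{2\pi\sqrt{2\xi}X}.
\end{gather}
We will integrate against the window $W_X$, using the formula
\begin{gather}\label{eqn:gauss}
 \int_{\RR^2}e^{-\pi\alpha|p-p'|^2}e^{-\pi\beta|p-p''|^2}\dd p=\frac1{\alpha+\beta}\exp\left(-\frac{\pi\alpha\beta}{\alpha+\beta}|p'-p''|^2\right).
\end{gather}

We begin with the polar terms. For $z\in\mc{B}$ we have $|\Re z-p_X|^2\geq(\Re z_1-\Re z_2)^2/2$. By (\ref{eqn:Bshape}) this implies $3|\Re z-p_X|^2\geq|\Re z|^2-O(1)$. So (\ref{eqn:GB}) gives, uniformly in $X$,
\begin{gather}\label{eqn:Bwindow}
 \xi\sum_{\mc{B}}e^{-3\pi\xi|\Re z-p_X|^2}\ll M.
\end{gather}
From (\ref{eqn:pointwise}), (\ref{eqn:gauss}) and (\ref{eqn:Bwindow}) we obtain
\begin{gather}\label{eqn:errors}
 \int|n_{\mc{B}}|W_X\ll M,\qquad\int|\psi|^4W_X\ll\xi^{3/5}M^4Q^8.
\end{gather}

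Next we bound the fourth moment of $\varphi$. By (\ref{eqn:gauss}) and (\ref{eqn:GB}) we have $\int n_{\mc{G}}W_0\ll M$. At each point either $|\varphi|\leq2|\psi|$ or $|\varphi|\leq2|n_{\mc{G}}+n_{\mc{B}}|$. Hence $|\varphi|^4\ll|\psi|^4+M^3(n_{\mc{G}}+|n_{\mc{B}}|)$, and so $\int|\varphi|^4W_0\ll M^4$. Now $|\varphi|^4$ is an absolutely convergent sum of characters of $\RR^2$ with non-negative coefficients, and $W_0$ has a positive Fourier transform. Translating the window multiplies each term of the integral by a number of modulus one. Therefore, for every $X$,
\begin{gather}\label{eqn:wiener}
 \int|\varphi|^4W_X\leq\int|\varphi|^4W_0\ll M^4.
\end{gather}

We now count the points of $\mc{G}$ in the window. Because the spectrum is integral, $n_{\mc{G}}$ is a sum of terms in $[0,1]$, each with coefficient one. The sum of their fourth powers is at most $n_{\mc{G}}$, and also at most $n_{\mc{G}}^4$. Since $n_{\mc{G}}\leq3\max(|\varphi|,|\psi|,|n_{\mc{B}}|)$, it follows that
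\begin{gather}
 \sum_{\mc{G}}e^{-4\pi|z-p|^2/\xi}\leq\min(n_{\mc{G}},n_{\mc{G}}^4)\ll|\varphi|^4+|\psi|^4+|n_{\mc{B}}|.
\end{gather}
We integrate against $W_X$ and apply (\ref{eqn:gauss}), (\ref{eqn:errors}) and (\ref{eqn:wiener}). This gives
\begin{gather}\label{eqn:upper}
 \xi\sum_{\mc{G}}W_X(z)\ll M^4(1+\xi^{3/5}Q^8).
\end{gather}

For a lower bound we use Lemma \ref{lem:poisson} with $u=4\xi$ and $p=p_X$. In view of (\ref{eqn:Bwindow}) it gives
\begin{gather}\label{eqn:cardy}
 4\xi\sum_{\mc{G}}W_X(z)+O(M)=\sum\varepsilon_ze^{-\pi z^2/(4\xi)}\ee(p_X\cdot z).
\end{gather}
A monomial with $h'+\bar h'<1$ is the leading monomial of a scalar primary. Its four points contribute
\begin{gather}
 4e^{-\pi(h-\xi)/\xi}\cos^2\left(2\pi X\sqrt{2(h-\xi)}\right)
\end{gather}
to the right hand side of (\ref{eqn:cardy}). This is non-negative whether the square root is real or imaginary, and for the vacuum it is at least $Q^2$. Every other monomial has $h'+\bar h'\geq\max(1,\Delta)$, and so contributes
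\begin{gather}
 \ll Q^2e^{-\pi\max(1,\Delta)/(2\xi)}\leq Q^2e^{-1/\xi}e^{-2\pi\xi\Delta}.
\end{gather}
By (\ref{eqn:crude}) these contributions sum to $O(Q^2e^{-1/\xi}\xi^{-3}M)$. Comparing with (\ref{eqn:upper}) we obtain
\begin{gather}
 Q^2\ll M^4(1+\xi^{3/5}Q^8)+Q^2e^{-1/\xi}\xi^{-3}M.
\end{gather}
Choose $X$ so that $Q=\xi^{-3/40}$. Then $\xi^{-3/20}\ll M^4$, as required.
\end{proof}

\begin{thm}\label{thm:gap}
There is an absolute constant $c_0>1$ with the following property. If $1<c<c_0$ then every integral spectrum of central charge $c$ has at least $(c-1)^{-1/30}$ non-vacuum scalar primaries with
\begin{gather}\label{eqn:gap}
 \Delta\leq\frac{c-1}{12}\left(1+\frac{4000}{\log(1/(c-1))}\right).
\end{gather}
\end{thm}
\begin{proof}
Let $j$ be the largest integer with $2^j\leq\log(1/\xi)/(1200\pi)$. It is positive when $\xi$ is small. Set $s=2^{-j}\xi$, so that $e^{-4\pi\xi/s}\geq\xi^{1/300}$. By Lemma \ref{lem:doubling} and Proposition \ref{prop:peaks}, the number of primaries with $\Delta\leq2\xi+s$ is at least
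\begin{gather}
 \tfrac12\,\xi^{1/300}\,9^{-j}M\gg\xi^{-41/1200}(\log(1/\xi))^{-4}.
\end{gather}
Since $41/1200>1/30$, this exceeds $(c-1)^{-1/30}+1$ when $\xi$ is small. We have $s<2400\pi\xi/\log(1/\xi)$, so these primaries satisfy (\ref{eqn:gap}). They are scalar because $\Delta<1$.
\end{proof}

Together with Corollary \ref{cor:twist} this proves (\ref{eqn:intro:gap}).

\begin{cor}\label{cor:gap}
For $1<c<c_0$ we have
\begin{gather}
 \frac{c-1}{12}\leq\Delta_{\ZZ}(c)\leq\frac{c-1}{12}\left(1+\frac{4000}{\log(1/(c-1))}\right).
\end{gather}
\end{cor}

\subsection{Real multiplicities}

We finish the section by showing that the gap need not tend to zero for spectra that are not integral.

\begin{prop}\label{prop:real}
For $1<c\leq7$ there is a spectrum of central charge $c$ with gap $(c+5)/12$.
\end{prop}
\begin{proof}
For an integer $k\geq1$ let $\mc{E}_k(\tau)=\sum_{\Gamma_\infty\backslash\Gamma}\Im(\gamma\tau)^{k+1/2}$, and let $\Lambda_k$ be the value at $s=2k+1$ of the completed zeta function $\pi^{-s/2}\Gamma(s/2)\zeta(s)$. The Rademacher sum of the seed $f_{-2\xi,0}-f_{0,0}$ is the convergent series $\sum_{k\geq1}(4\pi\xi)^k\mc{E}_k/k!$.

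In the notation of \S\ref{sec:theta}, the classical Fourier expansion of the Eisenstein series (cf. \cite[\S3.4]{Iwa}) may be written as
\begin{gather}\label{eqn:eis}
 \Lambda_k\mc{E}_k=\Lambda_ky^{k+1/2}+\int_0^\infty\sum_{l\neq0,\,w\in\ZZ}f^r_{l,w}\,r^{-2k}\,\frac{{\rm d}r}r.
\end{gather}
Indeed, the terms with $w=0$ give $\pi^{-k}\Gamma(k)\zeta(2k)y^{1/2-k}$, and a term with $w\neq0$ gives the Bessel function $|w/l|^k\sqrt y\,K_k(2\pi|lw|y)\ee(lwx)$. In the range $r<1$ we substitute $1/r$ for $r$, which interchanges $l$ and $w$. We find that the invariant function
\begin{gather}
 G_k=\Lambda_k\mc{E}_k+\int_1^\infty(\vartheta_1-\vartheta_r)\,r^{-2k}\,\frac{{\rm d}r}r
\end{gather}
has the expansion
\begin{gather}\label{eqn:Gk}
 G_k=\Lambda_ky^{k+1/2}+\frac{\vartheta_1-\sqrt y}{2k}+\int_1^\infty\sum_{l\in\ZZ,\,w\neq0}\left(r^{2k}-\delta_{l,0}r^{-2k}\right)f^r_{l,w}\,\frac{{\rm d}r}r.
\end{gather}
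Apart from its first term, (\ref{eqn:Gk}) is a non-negative combination of functions $f_{E,J}$ with $E\geq\max(|J|,1/2)$. Now set
\begin{gather}
 Z=\vartheta_1+\sum_{k\geq1}\frac{(4\pi\xi)^k}{k!\,\Lambda_k}G_k.
\end{gather}
On the imaginary axis all the terms of (\ref{eqn:Gk}) are non-negative, and $G_k\leq\Lambda_k\mc{E}_k+\vartheta_1$. The $\Lambda_k$ are bounded away from $0$, so the whole expansion of $Z$ converges absolutely.

Thus $Z$ is invariant. It is the sum of $\sqrt y\,e^{4\pi\xi y}=\sqrt y\,|\kappa_0+\kappa_1|^2$ and a non-negative combination of functions $f_{E,J}$ with $E\geq\max(|J|,1/2)$, in which $f_{1/2,0}$ occurs. The first part consists of the vacuum and three pairs of dimension at least $1$. So the gap is $\min(1,2\xi+1/2)$, which equals $(c+5)/12$ for $c\leq7$.
\end{proof}

%------------------------------------------------------------------%
\section{Field theory and gravity}
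%------------------------------------------------------------------%

\subsection{Consequences}

By a compact unitary conformal field theory we mean a bosonic one with equal left and right central charges, a unique vacuum, and a convergent modular invariant partition function. For $c>1$ its primaries form an integral spectrum, so Theorem \ref{thm:gap} applies to it, whatever its chiral algebra may be.

\begin{cor}
For every $\delta>0$ and every $N$ there is an $\epsilon>0$ such that each compact unitary conformal field theory with $1<c<1+\epsilon$ has more than $N$ scalar primaries with $0<\Delta<\delta$.
\end{cor}

At $c=1$ the self-dual free boson has gap $1/2$. The corollary shows that its spectrum is not a limit of spectra of theories with $c>1$.

In the other direction, Theorem \ref{thm:exist} shows that the genus one requirements on pure three dimensional gravity can be met at every $c>1$. These requirements are modular invariance, integer multiplicities, a unique vacuum, and no other primary below the black hole threshold.

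\subsection{Open questions}

We have constructed partition functions, and we do not claim that they belong to conformal field theories. Whether any compact unitary theory has $1<c<8/7$ remains open. By Theorem \ref{thm:exist}, a proof that there is none must use more than the properties of the torus partition function listed in \S\ref{sec:spectra}. By Theorem \ref{thm:gap}, near $c=1$ it need only treat theories with many scalars of very small dimension. The constant $c_0$ is effective, but we have not computed it, and our argument does not determine $\Delta_{\ZZ}(c)$ at any fixed value of $c$.

\end{document}
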